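\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\osc}{osc}

\newtheorem{maintheorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\begin{document}

\title[Robust divergence of discounted solutions]{Robust divergence of the solutions\\ of discounted Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{vanishing discount, nonconvex Hamiltonians, cell problem, weak KAM theory, whiskered tori}
\subjclass[2020]{35B40, 35F21, 37J40, 49L25}

\begin{abstract}
We study the discounted approximation of the cell problem for a coercive, nonconvex Hamiltonian on the $N$--torus. For $N\geqslant5$ we exhibit an open set of smooth Hamiltonians, each of which has uncountably many slopes at which the approximation selects no corrector, whatever the normalization. The divergence is produced by a heteroclinic cycle between a KAM torus, near which the Hamiltonian is convex, and a periodic orbit, near which it is concave.
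\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the limit $\lambda\to0^+$ in the equation
\begin{equation}\label{discounted}
\lambda u+H(q,P+du)=0\qquad\text{in }\T^N,
\end{equation}
where $P\in\R^N$ and $H$ is continuous and coercive in the momentum. We write $u^\lambda_P$ for its unique viscosity solution.

Lions, Papanicolaou and Varadhan \cite{LPV} introduced \eqref{discounted} in order to solve the \emph{cell problem}
\begin{equation}\label{cell}
H(q,P+du)=\overline H(P)\qquad\text{in }\T^N
\end{equation}
for every $P$. They showed that $-\lambda u^\lambda_P$ tends uniformly to a constant $\overline H(P)$. The functions $u^\lambda_P+\overline H(P)/\lambda$ form a relatively compact family, as do the functions $u_P^\lambda-\min u_P^\lambda$, and all limit points solve \eqref{cell}. None of this requires convexity. When $H$ is convex in the momentum, both families converge for every $P$. This is the selection principle of Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}, which Davini and Zavidovique \cite{DZ} extended to weakly coupled systems.

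Ziliotto \cite{Zi} found a continuous nonconvex Hamiltonian for which convergence fails. In his example, oscillations are written into the data at infinitely many scales. One could therefore still hope that the selection principle holds for all reasonable Hamiltonians: for the smooth ones, or the analytic ones, or at least the generic ones. Our main theorem rules out all three possibilities.

\begin{maintheorem}\label{main}
Let $N\geqslant4$. There exist $H_*\in C^\infty(\T^N\times\R^N)$, equal to $|p|^2$ for large $|p|$, an integer $k$ and a number $\eps>0$ with the following property. For every smooth $H$ with $\|H-H_*\|_{C^k(\T^N\times\R^N)}<\eps$ there are uncountably many $P\in\R^N$ such that, as $\lambda\to0^+$,
\begin{itemize}
\item[(i)] the functions $u^\lambda_P+\overline H(P)/\lambda$ do not converge;
\item[(ii)] if $N\geqslant5$, the functions $u_P^\lambda-k_\lambda$ do not converge for any choice of constants $k_\lambda$.
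\end{itemize}
\end{maintheorem}

Thus, for $N\geqslant5$, different sequences $\lambda\to0^+$ produce solutions of \eqref{cell} that do not differ by a constant. A small perturbation of the Hamiltonian may move the bad slopes, but cannot remove them. The theorem has the following consequences.

\begin{maintheorem}\label{consequences}
Let $N\geqslant5$.
\begin{itemize}
\item[(i)] The conclusions of Theorem \ref{main} hold for some real analytic Hamiltonians.
\item[(ii)] They hold on nonempty $C^k$--open sets of smooth Hamiltonians that are arbitrarily $C^1$--close to $|p|^2$.
\item[(iii)] For every coupling matrix allowed in \cite{DZ}, the convergence theorems of that paper become false if convexity of the Hamiltonians is replaced by real analyticity.
\end{itemize}
\end{maintheorem}

Under convexity assumptions, the selection principle has been extended to second order equations \cite{IMT}, nonlinear couplings \cite{IJ} and nonlinear discounts \cite{CFZZ,NZ}. Sharp rates are known for hyperbolic Aubry sets \cite{Ni}. Gomes, Mitake and Tran \cite{GMT} proved convergence for some special nonconvex Hamiltonians. Divergence is known for other approximations of convex equations, such as non--monotone discounts \cite{DNYZ} and discounts combined with viscosity \cite{MNT}.

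The works closest to ours are \cite{Zi} and Ishii's explicit counterexample for monotone systems \cite{Is}. Like Vigeral's earlier example for stochastic games \cite{Vi}, they use two states, each controlled by a player who wants to leave it, and they make the relative cost of leaving oscillate. We borrow this scheme. The new point is that the oscillation can come from the dynamics of a smooth Hamiltonian, through finitely many conditions that the slope $P$ is able to meet.

Here is the mechanism. Our Hamiltonian is convex over one region of the torus and, for the relevant momenta, concave over another. The first region contains an invariant $2$--torus and the second a periodic orbit. Two heteroclinic orbits join them into a cycle, as in the reconnection of separatrices for nontwist systems \cite{HH}. The discount shifts the energy in each region by an amount $E$ of order $\lambda$, and the resulting changes of action must cancel around the cycle. Passing by the periodic orbit changes the action by about $E|\log E|$. Passing by the torus requires waiting until an irrational rotation carries the entrance phase close to the exit phase. If the phase difference is of Liouville type, this costs about $E|\log E|$ at some scales and much more at others, so the balance never settles. For each energy, four components of $P$ are used to keep the cycle critical. The energy itself tunes the phase difference. A fifth component keeps one more periodic orbit critical, and comparison with it turns an oscillating additive constant into an oscillating shape.

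We do not know whether Theorem \ref{main} holds for $N\leqslant3$, and the set of slopes that we construct is thin. For systems, we claim persistence only under perturbations that keep the Hamiltonians equal to each other.

Section \ref{sec prelim} collects standard tools. In Section \ref{sec model} we build the Hamiltonian and its heteroclinic cycle. Section \ref{sec transit} estimates the cost of crossing each of the two regions, and Section \ref{sec divergence} proves Theorems \ref{main} and \ref{consequences}.

\numberwithin{equation}{section}

\section{Preliminaries}\label{sec prelim}

\subsection{Notations}
Put $n=N-1$ and $Y=\R^n/\Z^n$. We work on $M=(\R/\tau\Z)\times Y$, where $\tau$ is specified later. A linear change of variable identifies $M$ with $\T^N$. Points are written $q=(x,y)$ and covectors $p=(\xi,\eta)$.

A function has \emph{class} $P'\in\R^n$ if it is the sum of $P'\cdot y$ and of a function on (a subset of) $\R\times Y$. Such functions are evaluated along lifts of curves, and compared in norm on a fundamental domain. Functions of class $P\in\R^N$ on $M$ are defined in the same way. We write $\|t\|$ for the distance from $t\in\R$ to $\Z$, and $Xf$ for the derivative of $f$ along a vector field $X$. Throughout, $\omega=(\sqrt5-1)/2$.

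\subsection{Convex equations on a slab}\label{sec slab}
Let $Z=[-\ell,\ell]\times Y$ and $\Sigma^\pm=\{\pm\ell\}\times Y$. Let $K$ be a smooth Hamiltonian with $\frac12\mathrm{Id}\leqslant K_{pp}\leqslant2\,\mathrm{Id}$. Its Lagrangian $L$ satisfies
\begin{equation}\label{fenchel}
L(q,v)+K(q,p)-p\cdot v\geqslant\tfrac14|v-K_p(q,p)|^2.
\end{equation}
We use the following classical facts, see \cite{BCD,So}.

A Lipschitz function $w$ is a viscosity subsolution of $K=a$ if and only if $K(q,dw)\leqslant a$ almost everywhere. In that case its increment along any absolutely continuous curve is at most $\int(L+a)$. More generally, by mollification, an inequality $dw(q)\,v\leqslant f(q,v)$ with $f$ continuous, valid for almost every $q$ and all $v$, can be integrated along curves.

Given such a subsolution $w$, set
\begin{equation}\label{value}
v(q)=\inf\Big\{w(\gamma(0))+\int_0^T\big(L(\gamma,\dot\gamma)+a\big)\,dt\Big\},
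\end{equation}
where the infimum is over $T\geqslant0$ and curves in $Z$ from $\Sigma^-$ to $q$. Then $v$ is a Lipschitz subsolution of the same class as $w$, and $v\geqslant w$ with equality on $\Sigma^-$. It is also a \emph{constrained supersolution}: if $\varphi$ is $C^1$ and $v-\varphi$ has a local minimum relative to $Z$ at $q\in Z\setminus\Sigma^-$, then $K(q,d\varphi(q))\geqslant a$.

\subsection{Whiskered tori}
Let $r\in\{1,2\}$. On $T^*(\T^r\times\R^{N-r})$, with coordinates $(\theta,\zeta,I,\pi)$, consider
\[
K^0=\tfrac12|I|^2+\tfrac12\sum_j(\pi_j^2-\mu_j^2\zeta_j^2),\qquad\mu_j>0.
\]
For $c\in[1,2]$ let $I(c)=\sqrt{2c}$ if $r=1$, and $I(c)=\sqrt{2c/(1+\omega^2)}\,(1,\omega)$ if $r=2$. Put
\[
S^s_0=I(c)\cdot\theta-\tfrac12\sum_j\mu_j\zeta_j^2,\qquad
S^u_0=I(c)\cdot\theta+\tfrac12\sum_j\mu_j\zeta_j^2,\qquad
\Theta_0=\theta_2-\omega\theta_1 .
\]
Let $V$ be the product of $\T^r$ with closed balls centered at the origin. The next statement is a standard form of the persistence of whiskered tori (compare \cite{Gr}).

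\begin{prop}\label{whiskers}
There is an integer $k\geqslant5$ such that, if $K$ is smooth and sufficiently $C^k$--close to $K^0$ over a neighborhood of $V$, the following holds for all $c\in[1,2]$.
\begin{itemize}
\item[(i)] The equation $K(q,dS)=c$ has two solutions $S^s,S^u$ on $V$, with the same periods in $\theta$, which are $C^4$--close to $S^s_0,S^u_0$.
\item[(ii)] They agree to first order on a torus $\cT$, the graph of a $C^4$--small function of $\theta$. This torus is invariant under $X^s=K_p(q,dS^s)$ and $X^u=K_p(q,dS^u)$.
\item[(iii)] If $r=2$, the fields $X^s,X^u$ have first integrals $\Theta^s,\Theta^u$ which agree on $\cT$, have the same periods as $\Theta_0$, and are $C^1$--close to $\Theta_0$.
\end{itemize}
These objects depend continuously on $c$. The errors tend to zero with $\|K-K^0\|_{C^k}$, uniformly in $c$.
\end{prop}

\begin{proof}
The invariant manifold $\{\zeta=\pi=0,\ 1\leqslant|I|\leqslant3\}$ is normally hyperbolic to every order, since tangent vectors grow at most linearly. Fix a large integer $s$. By \cite{Fe,HPS}, for $k$ large it persists as a locally invariant manifold, together with its local stable and unstable manifolds and the projections along their strong fibers. All these objects move little in $C^s$. The perturbed manifold is symplectic.

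If $r=1$, its intersection with $\{K=c\}$ near $I(c)$ is a periodic orbit. If $r=2$, the return map to $\{\theta_1=0\}$ in this intersection is exact symplectic, and is close to the twist map
\[
(\theta_2,I_2)\mapsto\big(\theta_2+I_2(2c-I_2^2)^{-1/2},I_2\big).
\]
For $s$ large, Moser's theorem \cite{Mo} gives an invariant circle on which the map is conjugate to the rotation by $\omega$, the circle and the conjugacy being $C^5$--close to the unperturbed ones. By the twist condition this circle is unique, so it depends continuously on $c$. Its suspension is an invariant torus, and the conjugacy defines on it a first integral with the periods of $\Theta_0$.

In both cases we have an isotropic invariant torus, along which tangent vectors grow at most linearly. Its stable and unstable manifolds are therefore Lagrangian. Over $V$ they are close to the graphs of $dS_0^s$ and $dS_0^u$, which gives (i) and (ii). Composing the first integral with the projections along strong fibers gives (iii).
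\end{proof}

The proposition also applies after the momentum is translated by an exact form.

\section{A Hamiltonian with a heteroclinic cycle}\label{sec model}

The construction uses four large constants, chosen in the order
\[
\mu,\quad\kappa,\quad\ell,\quad\nu,
\]
and then a small perturbation $G$. An \emph{absolute} constant depends only on $N$. A constant $C_\mu$ may also depend on $\mu$, and $C_\kappa$ on $\mu$ and $\kappa$. A constant $C$ may depend on all four parameters, but not on $G$ or on the energy. The symbol $o(1)$ refers to $\|G\|_{C^k}\to0$ with the four parameters fixed.

\subsection{The model}
We first define an auxiliary Hamiltonian $A^0$, which is not coercive. It is made of two cells and two corridors.

\emph{The cells.} In cell $i\in\{1,2\}$ we split $y=(\theta,z)$. Here $\theta=(y_1,y_2)$ in cell $1$, $\theta=y_3$ in cell $2$, and $z$ collects the remaining coordinates. Let $U_i(z)$ be smooth, positive for $z\ne0$, and equal to $|z|^2/2$ for $|z|\leqslant1/4$. Set
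\[
K^0_i(x,y,\xi,\eta)=\tfrac12\big((\xi+\ell)^2-x^2\big)+\tfrac12|\eta|^2-\mu^2U_i(z).
\]
If $N\geqslant5$ we add a \emph{trap} to cell $1$. Put
\[
\zeta=(x-3,\,y_1,\,y_2,\,y_3-\tfrac12,\,y_5,\dots,y_n),\qquad R=\{|\zeta|\leqslant1/10\}.
\]
Take a cutoff $\chi_R(\zeta)$ equal to $1$ near $R$ and supported in $\{|\zeta|<1/5\}$, and replace $K_1^0$ by
\[
(1-\chi_R)K_1^0+\tfrac12\chi_R\big((\xi+\ell-x)^2+|\eta|^2-\nu^2|\zeta|^2\big).
\]
This changes nothing where $|z|\leqslant1/4$ or $|x|\geqslant4$. If $N=4$, all references to the trap are to be ignored.

\emph{The corridors.} Let $x_2=2\ell+5$ and $\tau=4\ell+10$. Define
\[
A^0(x,y,p)=\begin{cases}
K_1^0(x,y,p)&\text{if }|x|\leqslant\ell+1,\\
3-K_2^0(x-x_2,y,-p)&\text{if }|x-x_2|\leqslant\ell+1.
\end{cases}
\]
The slabs $Z_1=\{|x|\leqslant\ell\}$ and $Z_2=\{|x-x_2|\leqslant\ell\}$ are separated by two corridors. On each we use a translate $s\in[0,5]$ of $x$ as coordinate.

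Choose smooth functions $F_1,F_2$ on $Y$, positive away from $0$, such that near $0$
\[
F_1(y)=\tfrac12(|y|^2+y_2^2),\qquad F_2(y)=\tfrac12|y|^2 .
\]
Choose $\beta\in C_c^\infty(2,3)$ with integral $1$, and put $\sigma_1=1$, $\sigma_2=-1$. In the corridor that ends at cell $i$, let
\[
A^0=\ell\big(\xi-\sigma_i\kappa\beta(s)F_i(y)\big)\qquad\text{for }2\leqslant s\leqslant3.
\]
For $s\in[1,2]$ and $s\in[3,4]$, interpolate smoothly between $\ell\xi$ and the formula of the adjacent cell, using fixed convex weights that depend only on $s$.

\emph{The perturbation.} From now on $A=A^0+G$, where $G$ is smooth and small in $C^k(M\times\R^N)$, and $c\in[1,2]$. Set
\[
K_1=A,\quad c_1=c,\qquad K_2(x,y,p)=3-A(x+x_2,y,-p),\quad c_2=3-c.
\]
Both $K_i$ are convex in $p$ for $|x|\leqslant\ell+1$. Over cell $2$, a function $u$ is a subsolution of $A=c-E$ exactly when $-u$ is a supersolution of $K_2=c_2+E$, and likewise with the two roles exchanged.

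Proposition \ref{whiskers} applies to $K_i$ at energy $c_i$ on the tube $V_i=\{|x|\leqslant\ell,\ |z|\leqslant1/8\}$. It gives solutions
\begin{equation}\label{S model}
\begin{aligned}
S_i^s&=-\ell x+I(c_i)\cdot\theta-\tfrac12(x^2+\mu|z|^2)+o(1),\\
S_i^u&=-\ell x+I(c_i)\cdot\theta+\tfrac12(x^2+\mu|z|^2)+o(1),
\end{aligned}
\end{equation}
and, in cell $1$, first integrals $\Theta^s,\Theta^u$. It also applies on $R$, with angle $y_4$, and gives solutions $S_R^s,S_R^u$ and a closed orbit $\cC\subset R$.

Define $P'\in\R^n$ as follows. The components $P'_1,P_2'$ are the periods of $S_1^s$, the number $-P_3'$ is the period of $S_2^s$, and $P_4'$ is the period of $S_R^s$. Any other component is zero. Then $|P'|$ is bounded by an absolute constant.

\subsection{The cycle}
On the corridor that ends at cell $i$, the definitions give
\[
\ell^{-1}(A-c)=\xi-a(s)-\sigma_i\kappa\beta(s)F_i(y)+O(1/\ell)
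\]
in $C^k$ on bounded sets of momenta. Here $a$ is a fixed smooth function. For large $\ell$ we can thus solve $A=c$ for $\xi$ and use $s$ as time along characteristics. The map that they induce from $s=0$ to $s=5$ is
\begin{equation}\label{corridor map}
(y,\eta)\mapsto\big(y,\ \eta+\sigma_i\kappa\,dF_i(y)\big)+O(1/\ell)
\end{equation}
in $C^2$ on bounded sets. At all intermediate times the $y$--component is also $O(1/\ell)$--close to $y$. The method of characteristics gives at once:

\begin{lemma}\label{corridor}
Let $\psi$ be a function of class $P'$ on $Y$ with $\|d\psi\|_{C^2}\leqslant C_\mu$. For large $\ell$, there is a $C^2$ solution $\Psi$ of $A(q,d\Psi)=c$ on the corridor with $\Psi(0,\cdot)=\psi$. It satisfies $|d\Psi|\leqslant C_\kappa$, and $A_\xi\geqslant1$ at momenta within distance $1$ of $d\Psi$. Moreover
\[
\big\|d\big(\Psi(5,\cdot)-\psi-\sigma_i\kappa F_i\big)\big\|_{C^1}\leqslant1 .
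\]
\end{lemma}

Let $\{i,j\}=\{1,2\}$. We look for a characteristic that leaves cell $j$ on the graph of $\sigma_jd_yS_j^u$ and enters cell $i$ on the graph of $\sigma_id_yS_i^s$. Without the error terms in \eqref{S model} and \eqref{corridor map}, the condition reads
\begin{equation}\label{heteroclinic}
\kappa\,dF_i(y)=d_yS_i^s+d_yS_j^u .
\end{equation}
Near $y=0$ this is an affine equation. For large $\kappa$ it is nondegenerate and its solution is $O(1/\kappa)$. By the implicit function theorem, the desired characteristic exists for large $\ell$ and small $G$, and depends continuously on $c$. We denote its endpoints, in the coordinates of the respective cells, by
\[
q_j^+=(\ell,y_j^+),\qquad q_i^-=(-\ell,y_i^-).
\]
Using the lifts of $y_1^\pm$ near $0$, define the \emph{phase difference}
\[
\phi(c)=\Theta^u(q_1^+)-\Theta^s(q_1^-).
\]

\begin{lemma}\label{phase}
For uncountably many $c\in[1,2]$, the number $\phi=\phi(c)$ has the following two properties:
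\begin{itemize}
\item[(P1)] $\|m\omega-\phi\|<\e^{-m}$ for infinitely many $m\in\N$;
\item[(P2)] for infinitely many $J\in\N$, we have $\|m\omega-\phi\|>J^{-2}$ for all integers $|m|\leqslant J$.
\end{itemize}
\end{lemma}

\begin{proof}
Each property defines a dense $G_\delta$ subset of $\R$. For (P1) this follows from the density of every tail of $(m\omega)$ modulo $1$. For (P2) it holds because the condition for a given $J$ is open and excludes a set of measure $O(1/J)$ modulo $1$. The intersection of these two sets is uncountable in every interval. Since $\phi(c)$ is continuous, it suffices to show that it is not constant.

Write $I(c)=(I_1,\omega I_1)$ for the action in cell $1$. The first two components of the solution of \eqref{heteroclinic} are
\[
\Big(\frac{I_1}{\kappa+\mu},\frac{\omega I_1}{\kappa+\mu}\Big)\ \text{ if }i=2,\qquad
\Big(\frac{I_1}{\kappa-\mu},\frac{\omega I_1}{2\kappa-\mu}\Big)\ \text{ if }i=1.
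\]
Hence, for large $\ell$ and small $G$, the function $\phi(c)$ is as close as we wish to
\[
\omega I_1\Big(\frac1{\kappa-\mu}-\frac1{2\kappa-\mu}\Big).
\]
This is a nonzero multiple of $\sqrt c$, so $\phi(1)\ne\phi(2)$.
\end{proof}

From now on we fix an energy $c$ for which (P1) and (P2) hold.

\section{The cost of crossing a cell}\label{sec transit}

In this section we work in one cell and drop its index, so that $c$ stands for $c_i$. We use the notation of Section \ref{sec slab}. Let $\gamma^-(t)$, $t\geqslant0$, be the orbit of $X^s$ starting at $q^-$. Let $\gamma^+(t)$, $t\leqslant0$, be the orbit of $X^u$ ending at $q^+$. The action $\int(L+c)$ equals the increment of $S^s$ along $\gamma^-$, and that of $S^u$ along $\gamma^+$.

\subsection{A critical subsolution}
We first construct a single subsolution that calibrates both half--orbits.

Choose a smooth function $w_Y$ of class $\sigma_iP'$ on $Y$, whose derivatives of order $1$ to $3$ have absolute bounds. We require that it be a linear function of $\theta$ alone for $|z|\leqslant1/8$ and, in cell $1$, that $dw_Y=P_4'\,dy_4$ on the support of $\chi_R$. Put
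\[
w^0(x,y)=-\ell x+\tfrac12x|x|+w_Y(y),\qquad V'=\{|x|\leqslant\ell,\ |z|\leqslant1/16\}.
\]

\begin{lemma}\label{subsolution}
There is a Lipschitz function $w$ of class $\sigma_iP'$ on $Z$ with these properties.
\begin{itemize}
\item[(i)] $K(q,dw)\leqslant c$ almost everywhere, and $|w-w^0|\leqslant1$.
\item[(ii)] $w=S^s$ on $\gamma^-$ and $w=S^u$ on $\gamma^+$. On $\Sigma^\pm$ we have $\|d_yw\|_{C^2}\leqslant C_\mu$. Moreover $d_yw=d_yS^s$ at $q^-$ and $d_yw=d_yS^u$ at $q^+$.
\item[(iii)] On $V'$ there are a $C$--Lipschitz vector field $X$, having $\gamma^-$ as an orbit, and a continuous $\rho\geqslant0$ with $|\rho-|z||\leqslant1/100$, such that for almost every $q$ and all $v$
\[
L(q,v)+c-dw(q)\,v\geqslant C^{-1}\big(|v-X(q)|^2+\rho(q)^2\big).
\]
\item[(iv)] In cell $1$ there is a $C$--Lipschitz function $\Theta$ on $V'$, with the periods of $\Theta_0$, such that $\Theta(q^+)-\Theta(q^-)=\phi$ and $|X\Theta|\leqslant C\rho$ almost everywhere.
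\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} We may assume that $\cT=\{x=0,\ z=0\}$. Indeed, this is achieved by a change of variables supported in $\{|x|<1,\ |z|<1/32\}$ and $C^4$--close to the identity, after which $K$ is still convex and $K_{pp}=\mathrm{Id}+o(1)$. In the coordinates $(x,\theta,z)$ we then have, in $C^1$,
\[
X^s=(-x,I(c),-\mu z)+o(1),\qquad X^u=(x,I(c),\mu z)+o(1).
\]
On $\cT$ the two fields coincide and their $(x,z)$--components vanish. Also
\begin{equation}\label{gap}
S^u-S^s=x^2+\mu|z|^2+o(1)(x^2+|z|^2).
\end{equation}

\emph{Step 2: an invariant graph through $\gamma^\pm$.} Let $\epsilon=1/(200\mu)$, and take $\kappa$ so large that the $z$--components $z^\pm$ of $y^\pm$ satisfy $|z^\pm|\leqslant\epsilon/(2\mu)$. The set
\[
\{x<0,\ |z|\leqslant\epsilon\min(1,|x|)\}
\]
is forward invariant under $X^s$, and on it $|x|/2\leqslant\dot x\leqslant2|x|$. Since $\mu>2$, the linearized flow preserves the cone $\{|\delta z|\leqslant\epsilon|(\delta x,\delta\theta)|\}$.

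Flow the torus $\{x=-\ell,\ z=z^-\}$ forward. The resulting manifold is tangent to this cone, so its projection to $[-\ell,0)\times\T^r$ is a proper local diffeomorphism. This projection is one to one over $x=-\ell$. The manifold is therefore a graph $z=g(x,\theta)$.

Define $g$ for $x>0$ in the same way, by flowing $\{x=\ell,\ z=z^+\}$ backward along $X^u$, and put $g(0,\theta)=0$. Then $g$ is $\epsilon$--Lipschitz, $|g|\leqslant\epsilon\min(1,|x|)$, and its graph contains $\gamma^\pm$. Set
\[
\tilde z=z-g(x,\theta),\qquad\rho=|\tilde z|,\qquad V^s=V\cap\{x\leqslant|z|\},\qquad V^u=V\cap\{x\geqslant-|z|\}.
\]
We claim that, for $x\ne0$,
\begin{equation}\label{contraction}
|X^s\tilde z+\mu\tilde z|\leqslant\rho/10\ \text{ on }V^s,\qquad |X^u\tilde z-\mu\tilde z|\leqslant\rho/10\ \text{ on }V^u .
\end{equation}
For $x<0$, the function $X^s\tilde z$ vanishes on the graph, and its $z$--derivative is $-\mu\,\mathrm{Id}+o(1)$. So $X^s\tilde z=-\mu\tilde z+o(1)\rho$. Likewise $X^u\tilde z=\mu\tilde z+o(1)\rho$ for $x>0$. On $V^s\cap V^u$ we have in addition
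\[
|(X^u-X^s)\tilde z-2\mu z|\leqslant3\epsilon|z|,\qquad|z-\tilde z|\leqslant\epsilon|z|,
\]
which covers the remaining cases of \eqref{contraction}.

\emph{Step 3: the subsolution in the tube.} Let
\[
w^s=S^s+\tfrac\mu2\rho^2,\qquad w^u=S^u-\tfrac\mu2\rho^2 .
\]
By Taylor's formula at $dS^s$ and \eqref{contraction}, almost everywhere on $V^s$,
\[
K(q,dw^s)\leqslant c+\mu\,\tilde z\cdot X^s\tilde z+\tfrac35\mu^2\rho^2\leqslant c-\tfrac13\mu^2\rho^2 .
\]
The same bound holds for $w^u$ on $V^u$. Let $\chi=\chi_0(x/|z|)$, where $\chi_0$ is smooth, nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Define
\[
w^1=(1-\chi)w^s+\chi w^u .
\]
Its differential is a convex combination of $dw^s$ and $dw^u$, plus the covector $(w^u-w^s)d\chi$. This last term lives on $V^s\cap V^u$, where \eqref{gap} gives $|w^u-w^s|\leqslant2|z|^2$. It is thus $O(|z|)$, and it has no $d\theta$--component. At the momenta involved, the $(x,z)$--components of $K_p$ are $O(\mu|z|)$. Both bounds have absolute constants, so this term changes $K$ by $O(\mu\rho^2)$. For large $\mu$, convexity gives
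\begin{equation}\label{strict}
K(q,dw^1)\leqslant c-\tfrac14\mu^2\rho^2\qquad\text{almost everywhere in }V.
\end{equation}

Next put $X=(1-\chi)X^s+\chi X^u$ and, in cell $1$, $\Theta=(1-\chi)\Theta^s+\chi\Theta^u$. On $V^s\cap V^u$ we have
\[
|X^u-X^s|+|\Theta^u-\Theta^s|\leqslant C\rho,\qquad|d\chi|\leqslant C/\rho,\qquad|X\chi|\leqslant C .
\]
Hence $X$ and $\Theta$ are Lipschitz, and (iv) follows from $X^s\Theta^s=X^u\Theta^u=0$. Since $|K_p(q,dw^1)-X|\leqslant C\rho$, inequalities \eqref{fenchel} and \eqref{strict} give (iii) for $w^1$.

\emph{Step 4: extension.} On $V$ we have $|w^1-w^0|\leqslant1$, and $d_zw^1$ has an absolute bound. Outside the support of $\chi_R$,
\[
K(q,dw^0)=\tfrac12|dw_Y|^2-\mu^2U(z)+o(1).
\]
For $|z|\geqslant1/16$, this is at most $c$ minus a positive absolute multiple of $\mu^2$. By \eqref{strict}, so is $K(q,dw^1)$. We pass from $w^1$ to $w^0$ in the shell $1/16\leqslant|z|\leqslant1/8$, by a cutoff depending only on $z$. The derivative of the cutoff changes $K$ by at most an absolute constant. So the result is a subsolution when $\mu$ is large.

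On the support of $\chi_R$, the second Hamiltonian in the definition of the trap takes the value $c+o(1)-\frac12\nu^2|\zeta|^2$ at $dw^0$. Thus $w^0$ is a strict subsolution there for $|\zeta|\geqslant1/20$. The function $\frac12(S_R^s+S_R^u)$ is a subsolution on $R$ and, after adding a constant, is $o(1)$--close to $w^0$ in $C^1$. We pass to it by a cutoff in $1/20\leqslant|\zeta|\leqslant1/10$.

The function $w$ obtained in this way satisfies (i) and (iii). Property (ii) holds because $\rho=0$ on $\gamma^\pm$ and $g=z^\pm$ on $\Sigma^\pm$.
\end{proof}

\subsection{Transit costs}
Define $\varrho^\pm(y)=\sum_j\sin^2\big(\pi(y_j-y_j^\pm)\big)$, where $j$ now indexes coordinates. These smooth functions are comparable to the squared distance from $y^\pm$. For a curve $\gamma:[0,T]\to Z$, let
\[
\cE(\gamma)=\int_0^T\big(L(\gamma,\dot\gamma)+c\big)\,dt-w(\gamma(T))+w(\gamma(0))\geqslant0 .
\]
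For $E>0$ we define two versions of the cost of crossing the cell at energy $c+E$:
\begin{align*}
\alpha^-(E)&=\inf_{\gamma:\,\Sigma^-\to\Sigma^+}\big\{\cE(\gamma)+ET+\varrho^-(\gamma(0))+\varrho^+(\gamma(T))\big\},\\
\alpha^+(E)&=\sup_{q\in\Sigma^+}\ \inf_{\gamma:\,q^-\to q}\big\{\cE(\gamma)+ET-B\varrho^+(q)\big\}.
\end{align*}
The constant $B$ depends only on $N$ and $\mu$, and is fixed in the next proof. Both costs are nonnegative.

\begin{prop}\label{costs}
There is $\Lambda\geqslant1$, independent of $G$ and $c$, such that:
\begin{itemize}
\item[(i)] in cell $2$, for all small $E$,
\[
\alpha_2^-(E)\geqslant\Lambda^{-1}E|\log E|,\qquad\alpha_2^+(E)\leqslant\Lambda E|\log E|;
\]
\item[(ii)] in cell $1$, $\alpha_1^-(E)\geqslant\Lambda^{-1}E|\log E|^2$ along a sequence $E\to0^+$;
\item[(iii)] in cell $1$, $\alpha_1^+(E)\leqslant\Lambda E|\log E|$ along another sequence $E\to0^+$.
\end{itemize}
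\end{prop}

\begin{proof}
\emph{Lower bounds.} Let $\gamma$ go from $\Sigma^-$ to $\Sigma^+$, and put
\[
\cE'=\cE(\gamma)+\varrho^-(\gamma(0))+\varrho^+(\gamma(T)).
\]
We need only consider curves for which $\cE'$ is smaller than a fixed small constant. Such a curve starts in $\{|z|<1/32\}$. By Lemma \ref{subsolution}(iii), crossing the shell $1/32\leqslant|z|\leqslant1/16$ would contribute at least $1/C$ to $\cE(\gamma)$. So $\gamma$ stays in $V'$, and
\begin{equation}\label{almost orbit}
d(\gamma(0),q^-)+d(\gamma(T),q^+)+\int_0^T\big(|\dot\gamma-X(\gamma)|+\rho(\gamma)\big)\,dt\leqslant C\sqrt{(1+T)\cE'} .
\end{equation}
By Gronwall's lemma, $\gamma(T)$ is within $\e^{C(1+T)}\sqrt{\cE'}$ of $\gamma^-(T)$. The first point has $x=\ell$, and the second has $x\leqslant1$. Hence $\cE'\geqslant\e^{-C(1+T)}$. For small $E$, either $T\geqslant|\log E|/C$ or $\cE'\geqslant\sqrt E$. This proves the first half of (i).

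In cell $1$, lift $\gamma$ so that it starts near $q^-$. It then ends near the translate of $q^+$ by an integer vector $(m,m')$ in the $\theta$ variables, and $|m|\leqslant C(1+T)$. At this translate $\Theta$ equals $\Theta(q^-)+\phi-m\omega+m'$. So \eqref{almost orbit} and Lemma \ref{subsolution}(iv) give
\[
\|m\omega-\phi\|\leqslant C\sqrt{(1+T)\cE'} .
\]
Let $J$ be a large integer as in (P2). Then either $T\geqslant J/C$, or $|m|\leqslant J$ and $\cE'\geqslant J^{-5}/C$. For $E=\e^{-\sqrt J}$, both cases yield $\cE'+ET\geqslant EJ/C$. This proves (ii).

\emph{Upper bounds.} Let $m$ be a large integer, which in cell $1$ we take as in (P1). The first component $\theta_1$ of $\theta$ increases along $\gamma^\pm$ at a speed between $1/C$ and $C$. Follow the lift of $\gamma^-$ until $\theta_1=\lfloor m/2\rfloor$. Follow the lift of $\gamma^+$ backward until $\theta_1=-\lceil m/2\rceil$. By Step 2 above, the two points reached are within $C\e^{-m/C}$ of $\cT$, and both have $\theta_1=0$ modulo $1$.

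In cell $2$, they are therefore within $C\e^{-m/C}$ of each other. In cell $1$, translate both lifts to $\theta_1=0$. The value of $\Theta^s$ at the first point and that of $\Theta^u$ at the second then differ by $m\omega-\phi$. These functions agree on $\cT$ and their $\theta_2$--derivatives are close to $1$. By (P1), the two points are again within $C\e^{-m/C}$ of each other in $Z$.

Join them by a segment of unit speed. Since $\cE$ vanishes on $\gamma^\pm$, we get a curve from $q^-$ to $q^+$ with
\[
T\leqslant Cm,\qquad\cE\leqslant C\e^{-m/C}.
\]
To end at another point $(\ell,y)$, replace its last piece $\gamma^+(t)$, $t\in[-1,0]$, by
\[
\gamma^+(t)+\big(0,(1+t)(y-y^+)\big),
\]
where $y-y^+$ is a shortest representative. This piece lies in $\{x\geqslant4\}$, where the second derivatives of $L$ in $(y,\dot y)$ are bounded by $C_\mu$. As $\gamma^+$ is an extremal, the action increases by at most
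\[
d_yS^u(q^+)(y-y^+)+C_\mu|y-y^+|^2 .
\]
By Lemma \ref{subsolution}(ii), $\cE$ increases by at most $B\varrho^+(y)$, for some $B$ depending only on $N$ and $\mu$. Hence
\[
\alpha^+(E)\leqslant C\e^{-m/C}+CmE .
\]
In cell $2$ take $m=\lceil C|\log E|\rceil$, which completes (i). In cell $1$ take $E=\e^{-m/C}$, which gives (iii).
\end{proof}

\subsection{Barriers in a cell}

\begin{lemma}\label{cell barriers}
Let $0<E\leqslant1$. Let $\psi$ be a $C^1$ function on $\Sigma^-$, of the same class as $w$, such that
\begin{equation}\label{entrance}
\psi\geqslant w+\varrho^-,\qquad\psi(q^-)=w(q^-),\qquad|d\psi|\leqslant C_\kappa .
\end{equation}
\begin{itemize}
\item[(a)] If $0\leqslant a\leqslant\min\{1,\alpha^-(E)\}$, there is a subsolution $v$ of $K=c+E$ on $Z$ with $v=\psi$ on $\Sigma^-$, $v=w-\varrho^++a$ on $\Sigma^+$, and $|v-w|\leqslant C_\kappa$.
\item[(b)] There is a constrained supersolution $v$ of $K=c+E$ on $Z$ with $v=\psi$ on $\Sigma^-$ and $v\leqslant w+B\varrho^++\alpha^+(E)$ on $\Sigma^+$.
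\end{itemize}
In both cases $v$ is $C$--Lipschitz, with $C$ independent of $E$.
\end{lemma}

\begin{proof}
Define
\[
\hat w(x,y)=\begin{cases}
\max\{w(x,y),\ \psi(y)-\frac\ell2(x+\ell)\}&\text{if }x\leqslant-\ell+1,\\
w(x,y)&\text{if }|x|\leqslant\ell-1,\\
\min\{w(x,y),\ w(\ell,y)-\varrho^+(y)+\frac\ell2(\ell-x)\}&\text{if }x\geqslant\ell-1.
\end{cases}
\]
By Lemma \ref{subsolution}(i), $w(\cdot,y)$ varies by at most $3$ on each end interval. So, for large $\ell$, the three formulas match and $|\hat w-w|\leqslant C_\kappa$. On the two new pieces $\xi=-\ell/2$, so that
\[
K\leqslant\tfrac12\big(\ell^2/4-(\ell-1)^2\big)+C_\kappa<0 .
\]
Thus $\hat w$ is a subsolution of $K=c$, equal to $\psi$ on $\Sigma^-$ and to $w-\varrho^+$ on $\Sigma^+$.

Let $v$ be given by \eqref{value}, with data $\hat w$ and level $c+E$. Using curves that start at $q^-$, we see that it satisfies (b). By \eqref{entrance}, it also satisfies $v\geqslant w-\varrho^++\alpha^-(E)$ on $\Sigma^+$. Hence $\min\{v,\hat w+a\}$ satisfies (a). Both functions are subsolutions of $K=c+1$, which gives the Lipschitz bound.
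\end{proof}

\section{Divergence of the discounted solutions}\label{sec divergence}

We restore the indices of the cells. One component of the slope remains to be chosen.

Consider the corridor from cell $j$ to cell $i$. Let $\Psi_j^a$ and $\Psi_j^b$ be the solutions given by Lemma \ref{corridor} for the initial data
\[
\sigma_j(w_j-\varrho_j^+)\quad\text{and}\quad\sigma_j(w_j+B\varrho_j^+)\qquad\text{on }\Sigma_j^+ .
\]
Both data agree with $\sigma_jS_j^u$ to first order at $q_j^+$. So both solutions contain the characteristic that ends at $q_i^-$, and they take the same value there. Their final traces can thus be written as
\[
\sigma_i\psi_i^a+b_j\quad\text{and}\quad\sigma_i\psi_i^b+b_j ,
\]
with the same constant $b_j$, where $\psi_i^a$ and $\psi_i^b$ agree with $w_i$ to first order at $q_i^-$. By Lemmas \ref{corridor} and \ref{subsolution}(i), $|b_j|\leqslant C_\kappa\ell^2$.

Each of $\psi_i^a-w_i$ and $\psi_i^b-w_i$ has the form $\kappa F_i+f$ with $\|df\|_{C^1}\leqslant C_\mu$. It vanishes together with its differential at $y_i^-=O(1/\kappa)$. For large $\kappa$, its Hessian is at least $\kappa/2$ on a fixed ball around $0$, and outside this ball $\kappa F_i$ dominates $f$. Hence $\psi_i^a$ and $\psi_i^b$ satisfy \eqref{entrance}. We define
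\[
P=\big((b_1+b_2)/\tau,\ P'\big)\in\R^N .
\]

\begin{prop}\label{barriers}
Let $E_1,E_2\in(0,1]$.
\begin{itemize}
\item[(i)] If $\alpha_2^+(E_2)+10E_2\leqslant\min\{1,\alpha_1^-(E_1)\}$, there is $\underline u:M\to\R$ such that, in the viscosity sense,
\[
A(q,P+d\underline u)\leqslant\begin{cases}c+E_1&\text{on }Z_1,\\ c-E_2&\text{on }M\setminus Z_1.\end{cases}
\]
\item[(ii)] If $\alpha_1^+(E_1)+10E_1\leqslant\min\{1,\alpha_2^-(E_2)\}$, there is $\overline u:M\to\R$ such that, in the viscosity sense,
\[
A(q,P+d\overline u)\geqslant\begin{cases}c-E_2&\text{on }Z_2,\\ c+E_1&\text{on }M\setminus Z_2.\end{cases}
\]
\end{itemize}
The Lipschitz constants and oscillations of $\underline u,\overline u$ are bounded by a constant $C_1$ independent of $G,c,E_1,E_2$. On $Z_1$, the oscillations of $\underline u$ and of $w_1^0-P\cdot q$ are at most $C_0:=C_\kappa\ell^2$, which is also independent of $\nu$.
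\end{prop}

\begin{proof}
We prove (i). The proof of (ii) is the same, after exchanging the cells and reversing the signs.

Let $a=\alpha_2^+(E_2)+10E_2$. Let $v_1$ be given by Lemma \ref{cell barriers}(a) in cell $1$, with $\psi=\psi_1^b$ and $E=E_1$. Let $v_2$ be given by Lemma \ref{cell barriers}(b) in cell $2$, with $\psi=\psi_2^a$ and $E=E_2$. Going once around the $x$--circle, set
\[
u=\begin{cases}
v_1&\text{on }Z_1,\\
\Psi_1^a+a-E_2s&\text{on the first corridor},\\
-v_2+b_1+a-5E_2&\text{on }Z_2,\\
\Psi_2^b+b_1+E_2(5-s)&\text{on the second corridor}.
\end{cases}
\]
The pieces match on $\Sigma_1^+$ and $\Sigma_2^-$. The last one ends with the value $\psi_1^b+b_1+b_2$, as a function of class $P$ must.

On $\Sigma_2^+$, the trace $f(y)$ of the third piece is at least that of the fourth, by Lemma \ref{cell barriers}(b). For $0\leqslant s\leqslant1$ we replace the fourth piece by its maximum with $f(y)-\Gamma s$. We take $\Gamma\leqslant C$ so large that this changes nothing at $s=1$, and that $K_2\geqslant4$ on this part of the corridor whenever $\xi=\Gamma$. Now $u$ is Lipschitz and of class $P$. We put $\underline u=u-P\cdot q$. The stated bounds follow from Lemmas \ref{subsolution}(i) and \ref{cell barriers}, since $|P|\leqslant C_\kappa\ell$.

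It remains to check the inequalities. Inside the slabs they are given by Lemma \ref{cell barriers}. The smooth corridor pieces satisfy $A\leqslant c-E_2$, because $A_\xi\geqslant1$ near their differentials. The function $f-\Gamma s$ satisfies the same inequality by the choice of $\Gamma$, and a maximum of subsolutions is a subsolution. There remain the four interfaces.

Near $\Sigma_1^\pm$, the Hamiltonian $A$ is convex and $A(q,du)\leqslant c+E_1$ almost everywhere, which suffices. On $\Sigma_2^+$, the inequality follows from the constrained supersolution property of $v_2$. Finally, let a test function with differential $(\xi,\eta)$ touch $-u$ from below at a point of $\Sigma_2^-$. Let $(\xi_0,\eta_0)$ be the differential of $-u$ from the corridor side. Then $\eta=\eta_0$ and $\xi\geqslant\xi_0$. Since $K_2$ is convex and $\partial_\xi K_2(q,\xi_0,\eta_0)>0$, we get
\[
K_2(q,\xi,\eta)\geqslant K_2(q,\xi_0,\eta_0)\geqslant c_2+E_2 ,
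\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The Hamiltonian $H_*$.} Fix $\mu,\kappa,\ell$ as above. This determines $C_0$, and we take $\nu=200(2C_0+3)$. The constants $\Lambda$ and $C_1$ are then determined for all sufficiently small $G$. Set
\[
\delta=\frac1{4\Lambda^2},\qquad Q=\frac{C_0+C_1+2}{\delta}.
\]
Let $h=h(x)$ be smooth, with values in $[0,1]$, equal to $0$ near $Z_1$ and to $1$ on $Z_2$. Define
\[
H_*(q,p)=A^0(q,p-Q\,dh)\qquad\text{for }|p|\leqslant R_* .
\]
Let $H_*=|p|^2$ for $|p|\geqslant R_*+1$, and take convex combinations in between. Here $|p|$ is the standard norm after identifying $M$ with $\T^N$. We choose $R_*$ larger than the norms of all the covectors $P+d\underline u+Q\,dh$, $P+d\overline u+Q\,dh$ and $dS_R^s$. We also require that $H_*\geqslant5$ over $Z_1$ for $|p|\geqslant R_*$.

Let $\|H-H_*\|_{C^k}<\eps$, and put $G(q,p)=(H-H_*)(q,p+Q\,dh)$. If $\eps$ is small, everything above applies to $A=A^0+G$, and
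\[
H(q,p)=A(q,p-Q\,dh)\qquad\text{for }|p|\leqslant R_* .
\]
Take $c$ as in Lemma \ref{phase}, and the corresponding slope $P$. The function $v^\lambda=u_P^\lambda+c/\lambda$ solves
\begin{equation}\label{shifted}
\lambda v+H(q,P+dv)=c\qquad\text{in }M.
\end{equation}

\emph{A first sequence of discounts.} Let $\lambda\to0^+$ along the sequence of Proposition \ref{costs}(ii). Put $E_1=\lambda$ and $E_2=(Q+C_1)\lambda$. Then $\alpha_1^-(E_1)\geqslant\Lambda^{-1}\lambda|\log\lambda|^2$, while $\alpha_2^+(E_2)=O(\lambda|\log\lambda|)$. So Proposition \ref{barriers}(i) eventually applies. The function
\[
\underline u-\max_{Z_1}\underline u-1+Qh
\]
is at most $-1$ on $Z_1$ and at most $Q+C_1$ everywhere. It is therefore a subsolution of \eqref{shifted}. By comparison,
\begin{equation}\label{high}
v^\lambda\geqslant-C_0-1\quad\text{on }Z_1\qquad\text{along the first sequence.}
\end{equation}

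\emph{A second sequence of discounts.} Let $\lambda\to0^+$ in such a way that $E_1=\delta Q\lambda$ runs through the sequence of Proposition \ref{costs}(iii). Put $E_2=Q\lambda/2$. By the choice of $\delta$, for small $\lambda$,
\[
\alpha_1^+(E_1)+10E_1\leqslant\Lambda E_1|\log E_1|+10E_1\leqslant\Lambda^{-1}E_2|\log E_2|\leqslant\min\{1,\alpha_2^-(E_2)\}.
\]
So Proposition \ref{barriers}(ii) applies. The function
\[
\overline u-\min_M\overline u-\delta Q+Qh
\]
is at least $-\delta Q$ everywhere and at least $Q/2$ on $Z_2$. It is therefore a supersolution of \eqref{shifted}. By comparison,
\begin{equation}\label{low}
v^\lambda\leqslant C_1-\delta Q=-C_0-2\quad\text{on }Z_1\qquad\text{along the second sequence.}
\end{equation}

Since $\lambda v^\lambda\to c-\overline H(P)$ uniformly, \eqref{high} and \eqref{low} force $\overline H(P)=c$. In particular, the uncountably many energies of Lemma \ref{phase} give distinct slopes. The same two inequalities show that $v^\lambda=u_P^\lambda+\overline H(P)/\lambda$ does not converge. This proves (i).

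\emph{Divergence modulo constants.} Let $N\geqslant5$, and consider
\[
\Delta_\lambda=\min_{\cC}v^\lambda-\min_{\partial R}v^\lambda .
\]
This quantity is unchanged when a constant is added to $v^\lambda$. As the $v^\lambda$ are equi--Lipschitz, (ii) follows if we show that $\Delta_\lambda$ has no limit.

For small $\lambda$, equation \eqref{shifted} and the choice of $R_*$ give $|P+dv^\lambda|\leqslant R_*$ almost everywhere on $Z_1$. Hence $K_1(q,P+dv^\lambda)\leqslant c-\lambda v^\lambda$ there. As in \cite{DFIZ,DZ}, we integrate Fenchel's inequality, here over one period of the orbit $\cC$. Both $\int(L+c)\,dt$ and $\int P\cdot dq$ equal $P_4'$ on this orbit, so $\int v^\lambda\,dt\leqslant0$. Thus $\min_{\cC}v^\lambda\leqslant0$, and \eqref{high} yields
\[
\Delta_\lambda\leqslant C_0+1\qquad\text{along the first sequence.}
\]

Now let $S=S_R^s-P\cdot q$. This function is single--valued on $R$ and solves $H(q,P+dS)=c$. Up to a constant,
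\[
S=w_1^0-P\cdot q-\tfrac\nu2|\zeta|^2+o(1).
\]
At an interior minimum point of $v^\lambda-S$ in $R$, the supersolution inequality for \eqref{shifted} would give $v^\lambda\geqslant0$. Along the second sequence this contradicts \eqref{low}, so the minimum is attained on $\partial R$. It follows that
\[
\Delta_\lambda\geqslant\min_{\cC}S-\max_{\partial R}S\geqslant\frac\nu{200}-C_0-1=C_0+2\qquad\text{along the second sequence.}
\]
Hence $\Delta_\lambda$ does not converge, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{consequences}]
(i) The function $H_*-|p|^2$ is smooth and compactly supported. Its convolution with a narrow Gaussian is real analytic and $C^k$--close to it. Add $|p|^2$ back and apply Theorem \ref{main}.

(ii) For $t\in(0,1)$, let $H_t(q,p)=t^2H(q,p/t)$. Then $tu_P^\lambda$ is the discounted solution for $H_t$ with slope $tP$ and discount $t\lambda$. The map $H\mapsto H_t$ sends the open set of Theorem \ref{main} to an open set on which $\|H_t-|p|^2\|_{C^1}=O(t)$.

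(iii) Take $H$ as in (i) and one of its bad slopes $P$. Let all the Hamiltonians of the system equal $H(q,P+\cdot)$. The rows of the coupling matrix sum to zero, so the discounted system is solved by the vector whose components all equal $u_P^\lambda$. This vector does not converge under any additive normalization.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} M. Bardi and I. Capuzzo-Dolcetta, \emph{Optimal control and viscosity solutions of Hamilton--Jacobi--Bellman equations}, Birkh\"auser, Boston, 1997.

\bibitem{CFZZ} Q. Chen, A. Fathi, M. Zavidovique, and J. Zhang, \emph{Convergence of the solutions of the nonlinear discounted Hamilton--Jacobi equation: the central role of Mather measures}, arXiv:2301.10478.

\bibitem{DFIZ} A. Davini, A. Fathi, R. Iturriaga, and M. Zavidovique, \emph{Convergence of the solutions of the discounted Hamilton--Jacobi equation}, Invent. Math., 206 (2016), pp. 29--55.

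\bibitem{DNYZ} A. Davini, P. Ni, J. Yan, and M. Zavidovique, \emph{Convergence/divergence phenomena in the vanishing discount limit of Hamilton--Jacobi equations}, preprint, 2024.

\bibitem{DZ} A. Davini and M. Zavidovique, \emph{Convergence of the solutions of discounted Hamilton--Jacobi systems}, Adv. Calc. Var., 14 (2021), pp. 193--206.

\bibitem{Fe} N. Fenichel, \emph{Asymptotic stability with rate conditions II}, Indiana Univ. Math. J., 26 (1977), pp. 81--93.

\bibitem{GMT} D. A. Gomes, H. Mitake, and H. V. Tran, \emph{The selection problem for discounted Hamilton--Jacobi equations: some non-convex cases}, J. Math. Soc. Japan, 70 (2018), pp. 345--364.

\bibitem{Gr} S. M. Graff, \emph{On the conservation of hyperbolic invariant tori for Hamiltonian systems}, J. Differential Equations, 15 (1974), pp. 1--69.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh, and M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

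\bibitem{HH} J. E. Howard and S. M. Hohs, \emph{Stochasticity and reconnection in Hamiltonian systems}, Phys. Rev. A, 29 (1984), pp. 418--421.

\bibitem{Is} H. Ishii, \emph{The vanishing discount problem for monotone systems of Hamilton--Jacobi equations: a counterexample to the full convergence}, arXiv:2202.02507.

\bibitem{IJ} H. Ishii and L. Jin, \emph{The vanishing discount problem for monotone systems of Hamilton--Jacobi equations. Part 2: nonlinear coupling}, arXiv:1906.07979.

\bibitem{IMT} H. Ishii, H. Mitake, and H. V. Tran, \emph{The vanishing discount problem and viscosity Mather measures. Part 1: the problem on a torus}, J. Math. Pures Appl., 108 (2017), pp. 125--149.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou, and S. R. S. Varadhan, \emph{Homogenization of Hamilton--Jacobi equations}, unpublished manuscript, 1987.

\bibitem{MNT} H. Mitake, P. Ni, and H. V. Tran, \emph{Vanishing discount and viscosity selection problems for mechanical Hamilton--Jacobi equations}, arXiv:2609.24009.

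\bibitem{Mo} J. Moser, \emph{On invariant curves of area-preserving mappings of an annulus}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1962), pp. 1--20.

\bibitem{Ni} P. Ni, \emph{Sharp convergence rates for the vanishing discount problem with hyperbolic Aubry sets}, arXiv:2609.02779.

\bibitem{NZ} P. Ni and M. Zavidovique, \emph{Nonlinear selection in vanishing discount problems for Hamilton--Jacobi equations}, arXiv:2611.15399.

\bibitem{So} H. M. Soner, \emph{Optimal control with state-space constraint I}, SIAM J. Control Optim., 24 (1986), pp. 552--561.

\bibitem{Vi} G. Vigeral, \emph{A zero-sum stochastic game with compact action sets and no asymptotic value}, Dyn. Games Appl., 3 (2013), pp. 172--186.

\bibitem{Zi} B. Ziliotto, \emph{Convergence of the solutions of the discounted Hamilton--Jacobi equation: a counterexample}, J. Math. Pures Appl., 128 (2019), pp. 330--338.

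\end{thebibliography}

\end{document}
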